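\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Coef}{\mathrm{Coef}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\oP}{\overline{P}}
\newcommand{\osigma}{\overline{\sigma}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Rational solutions of the open WDVV equations]{Rational solutions of the open WDVV equations for finite Coxeter groups}
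\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A.~Basalaev and A.~Buryak classified the homogeneous polynomial solutions of the open WDVV equations for the Frobenius manifolds of finite irreducible Coxeter groups, and found a solution with a pole in type~$D$. We determine all rational solutions for all these groups, with no homogeneity assumption. For $E_6$, $E_7$, $E_8$, $F_4$ and $H_4$ there are only certain elementary solutions, quadratic in the open variable, which exist for every Coxeter group. We also give a closed formula for the homogeneous solutions that are not linear in the open variable. They are algebraic, and for the five groups above their smallest degrees are $2$, $3$, $8$, $2$ and $4$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Frobenius manifold~\cite{Dub96} is described in flat coordinates by a solution $F(t^1,\ldots,t^N)$ of the WDVV equations. We write $\p_\alpha=\frac{\p}{\p t^\alpha}$ and sum over repeated upper and lower Greek indices. The metric, the vector potential and the structure constants of the multiplication $\circ$ are then
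$$
\eta_{\alpha\beta}=\p_1\p_\alpha\p_\beta F,\qquad F^\gamma=\eta^{\gamma\mu}\p_\mu F,\qquad c^\gamma_{\alpha\beta}=\p_\alpha\p_\beta F^\gamma.
$$
Open Gromov--Witten theory~\cite{HS12} attaches to $F$ a second system, the {\it open WDVV equations}. Its unknown $F^o(t,s)$ involves one more variable:
\begin{align}
c^\mu_{\alpha\beta}\,\p_\mu\p_\gamma F^o+\p_\alpha\p_\beta F^o\;\p_s\p_\gamma F^o&=c^\mu_{\gamma\beta}\,\p_\mu\p_\alpha F^o+\p_\gamma\p_\beta F^o\;\p_s\p_\alpha F^o,\label{eq:open1}\\
c^\mu_{\alpha\beta}\,\p_\mu\p_s F^o+\p_\alpha\p_\beta F^o\;\p_s^2F^o&=\p_s\p_\alpha F^o\;\p_s\p_\beta F^o.\label{eq:open2}
\end{align}
A {\it solution} of these equations will always be required to satisfy the unit condition
\begin{gather}\label{eq:unit}
\p_1\p_\alpha F^o=0,\qquad \p_1\p_sF^o=1.
\end{gather}
We call a solution {\it degenerate} if $\p_s^2F^o$ vanishes identically.

\bigskip

The orbit space of a finite irreducible Coxeter group $W$ is a Frobenius manifold with a polynomial potential~\cite{Dub98}. In types $A$, $D$, $E$ it is the Saito Frobenius manifold of a simple singularity. Let $E$ be its Euler vector field and $h$ the Coxeter number. A solution is {\it homogeneous} if, up to terms affine-linear in $t$ and $s$,
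\begin{gather}\label{eq:homogeneity}
\left(E+\frac{s}{h}\p_s\right)F^o=\left(1+\frac1h\right)F^o.
\end{gather}
A.~Basalaev and A.~Buryak~\cite{BB21} extended the construction of Saito Frobenius manifolds so that it yields a homogeneous polynomial solution in type~$A$ and a homogeneous solution with a simple pole in type~$D$. They also found all homogeneous polynomial solutions. These exist for $A_N$, $B_N$ and $I_2(k)$ only.

\bigskip

More solutions have been constructed since then. F.~Sheng~\cite{She24} wrote down one with a simple pole for $H_3$. Using a criterion of A.~Alcolado~\cite{Alc17}, G.~Almeida~\cite{Alm25} obtained solutions from the superpotentials of Hurwitz spaces (see also~\cite{BR26}). A.~Proserpio and I.~Strachan~\cite{PS25} applied this method in type~$E$. Their solution is given implicitly, and they note that it is not a Laurent polynomial. A.~Arsie and P.~Lorenzoni~\cite{AL26} showed that the local inverses of periods are characterized by Alcolado's criterion together with unit and homogeneity conditions. As far as we know, it has not been decided whether some other solution in type~$E$ is as simple as the one in type~$D$, and no classification of rational, or even polynomial, solutions is available without condition~\eqref{eq:homogeneity}.

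\bigskip

In this paper we find {\it all} rational solutions for {\it all} finite irreducible Coxeter groups. For~$A_1$ every function $t^1s+f(s)$ is a solution, so we assume throughout that $N\ge2$. By Theorems~\ref{theorem:rational} and~\ref{theorem:degenerate}, up to an affine change of the variable $s$, the list consists of
\begin{itemize}
\item elementary solutions, quadratic in $s$, which exist for every $W$;
\item the homogeneous polynomials of~\cite{BB21} for $A_N$, $B_N$ and $I_2(k)$;
\item homogeneous solutions with a simple pole for $A_3$, $B_3$, $D_N$ and $H_3$, and one with a pole of order $k-1$ for $I_2(k)$;
\item one exceptional non-homogeneous family for $A_2$;
\item explicit degenerate solutions for $B_N$ and $I_2(2l)$.
\end{itemize}
Thus the solutions of types $A$ and $D$ have no rational analogue for $E_6$, $E_7$, $E_8$, $F_4$ or $H_4$, even if homogeneity is given up.

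\bigskip

We also find the best homogeneous substitute for these five groups. The non-degenerate homogeneous solutions correspond to the non-zero orbits of $W$ in the complexified reflection representation. This correspondence is essentially a case of the result of~\cite{AL26}. We add to it a closed formula, which shows that these solutions are algebraic, and a formula for their degree (Theorem~\ref{theorem:homogeneous}). For the five groups the smallest degrees are $2$, $3$, $8$, $2$ and $4$ (Theorem~\ref{theorem:degree}).

\bigskip

The proofs start from a Legendre transform that turns the open WDVV equations into a linear system. This is a form of B.~Dubrovin's idea of obtaining a superpotential by inverting a period~\cite[Lecture~4]{Dub96}. We then use two properties of the linear system. At a singularity of a solution the leading coefficient has a fixed negative weight, whereas at $t^1=\infty$ all coefficients are polynomials. Comparing the two determines the part of top weight of a rational solution and shows that, with one exception, it cannot be deformed.


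\section{Coxeter groups and a linear system}

This section fixes the facts about orbit spaces that we use, and reduces the search for non-degenerate solutions to a linear problem.

\subsection{Frobenius structure on the orbit space}\label{subsection:orbit space}

Let $V$ be the complexified reflection representation of $W$, and put $t'=(t^2,\ldots,t^N)$. The following facts are proved in~\cite{Dub98} and~\cite[Lectures~3 and~4]{Dub96}.

The flat coordinates are homogeneous generators $t^\alpha=p^\alpha(x)$ of the ring $\CC[V]^W$. Their degrees satisfy $d_1=h$ and $2\le d_\alpha<h$ for $\alpha\ge2$, and exactly one degree equals $2$. We have
$$
E=\sum_\alpha q_\alpha t^\alpha\p_\alpha,\qquad q_\alpha=\frac{d_\alpha}{h},\qquad EF=(3-\delta)F,\qquad \delta=1-\frac2h>0.
$$
We say that a function $f(t)$ has {\it weight} $w$ if $Ef=wf$. The structure constant $c^\gamma_{\alpha\beta}$ is a polynomial in $t'$ of weight $1+q_\gamma-q_\alpha-q_\beta$, and $\eta^{\alpha\beta}=0$ unless $q_\alpha+q_\beta=2-\delta$. At a generic point the multiplication is semisimple.

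Let $C_\alpha$ be the matrix with entry $c^\gamma_{\alpha\beta}$ in row $\beta$ and column $\gamma$, and let $U=\sum q_\alpha t^\alpha C_\alpha$. All these matrices commute. The intersection form $\eta^{\alpha\mu}U^\beta_\mu$ equals $(dp^\alpha,dp^\beta)$, where $(\cdot,\cdot)$ is a suitably normalized invariant form on $V^*$. In particular, $\det U$ is proportional to the product of the squares of the linear equations of the mirrors. The contravariant Christoffel symbols of the intersection form are $\Gamma^{\alpha\beta}_\gamma=\frac{d_\beta-1}{h}\eta^{\alpha\mu}c^\beta_{\mu\gamma}$ (no sum over $\beta$). Hence a local function $\sigma(t)$ is affine-linear on $V$ if and only if the column $\nabla\sigma=(\p_\gamma\sigma)$ satisfies
\begin{gather}\label{eq:Gauss-Manin}
U\,\p_\alpha\nabla\sigma=C_\alpha\left(\tfrac1h-q\right)\nabla\sigma,\qquad q=\mathrm{diag}(q_1,\ldots,q_N).
\end{gather}

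\subsection{Equivalent solutions}

By an observation of P.~Rossi (see~\cite[Section~2.3]{BB21}), $F^o$ is a solution exactly when $(F^1,\ldots,F^N,F^o)$ is the vector potential of a flat F-manifold with flat coordinates $t,s$ and unit $\p_1$. Let $b\in\CC^*$ and let $\ell(t')$ be affine-linear. Passing to the flat coordinate $bs+\ell$ gives a new solution
$$
b\,F^o\left(t,\frac{s-\ell}{b}\right)+F^\gamma\,\p_\gamma\ell+\text{(any affine-linear function of $t$ and $s$)},
$$
which we call {\it equivalent} to $F^o$. Equivalence preserves both rationality and polynomiality. On the function $\lambda=\p_sF^o$ it acts by
\begin{gather}\label{eq:equivalence}
\lambda(t,s)\mapsto\lambda\left(t,\frac{s-\ell}{b}\right)+\const.
\end{gather}
By~\eqref{eq:open2}, a non-degenerate solution is determined by $\lambda$ up to an affine-linear function of $t$.

\subsection{Legendre transform}

After subtracting a multiple of $t^1$, a function satisfying~\eqref{eq:unit} takes the form $F^o=t^1s+f(t',s)$. Where $\p_s^2f\ne0$, define $\sigma(t)$ and $G(t)$ by
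$$
\p_sF^o(t,\sigma(t))=0,\qquad G(t)=F^o(t,\sigma(t)).
$$
Then $\p_1G=\sigma$ and $\p_1^2G\ne0$. Conversely, any $G$ with $\p_1^2G\ne0$ arises locally from a unique $f$, given by $f(t',\p_1G)=G-t^1\p_1G$.

\begin{lemma}\label{lemma:Legendre}
The function $F^o$ is a solution if and only if $G$ satisfies the linear system
\begin{gather}\label{eq:linear}
\p_\alpha\p_\beta G=c^\gamma_{\alpha\beta}\,\p_1\p_\gamma G,\qquad 1\le\alpha,\beta\le N.
\end{gather}
\end{lemma}
\begin{proof}
Put $\lambda=\p_sF^o$. On the hypersurface $s=\sigma(t)$ we have
$$
\p_1\p_\gamma G=-\frac{\p_\gamma\lambda}{\p_s\lambda},\qquad \p_\alpha\p_\beta G=\p_\alpha\p_\beta F^o-\frac{\p_\alpha\lambda\,\p_\beta\lambda}{\p_s\lambda}.
$$
Equation~\eqref{eq:open2} does not involve $t^1$, so it is equivalent to~\eqref{eq:linear}. As noticed in~\cite{Alc17}, it implies~\eqref{eq:open1}: by~\eqref{eq:open2}, the left-hand side of~\eqref{eq:open1} multiplied by $\p_s\lambda$ equals $\p_\alpha\lambda\,\p_\beta\lambda\,\p_\gamma\lambda-c^\mu_{\alpha\beta}c^\nu_{\mu\gamma}\p_\nu\lambda$, which is symmetric in $\alpha$ and $\gamma$.
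\end{proof}

The coefficients of~\eqref{eq:linear} are independent of $t^1$, so $\sigma=\p_1G$ satisfies the same system. The next lemma goes in the other direction.

\begin{lemma}\label{lemma:primitive}
Let $\sigma$ satisfy~\eqref{eq:linear} and have weight $w>0$. Then
$$
G=\frac{1}{1+w}\sum_{\beta,\gamma}\frac{q_\beta t^\beta}{1+w-q_\beta}\,U^\gamma_\beta\,\p_\gamma\sigma
$$
satisfies~\eqref{eq:linear}, has weight $1+w$, and $\p_1G=\sigma$.
\end{lemma}
\begin{proof}
By~\eqref{eq:linear}, associativity and the symmetry of $\p_\epsilon c^\gamma_{\alpha\beta}$ in its lower indices, the form $c^\gamma_{\alpha\beta}\p_\gamma\sigma\,dt^\alpha$ is closed. Its weight is $1+w-q_\beta>0$. By Cartan's formula it is the differential of $G_\beta=(1+w-q_\beta)^{-1}U^\gamma_\beta\p_\gamma\sigma$. In particular, $G_1=\sigma$. The form $G_\beta dt^\beta$ is again closed and has weight $1+w$, so it equals $dG$.
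\end{proof}

\begin{lemma}\label{lemma:linear forms}
A function of weight $\frac1h$ satisfies~\eqref{eq:linear} if and only if it is a linear form on~$V$.
\end{lemma}
\begin{proof}
System~\eqref{eq:linear} reads $\p_\alpha\nabla\sigma=C_\alpha\p_1\nabla\sigma$. If $\sigma$ has weight $\frac1h$, contraction with $E$ gives $(\frac1h-q)\nabla\sigma=U\p_1\nabla\sigma$, and multiplication by $C_\alpha$ gives~\eqref{eq:Gauss-Manin}. Conversely,~\eqref{eq:Gauss-Manin} implies $U(\p_\alpha\nabla\sigma-C_\alpha\p_1\nabla\sigma)=0$, and $U$ is generically invertible.
\end{proof}


\section{Homogeneous solutions}

Here we write down the non-degenerate homogeneous solutions, compute their degrees as algebraic functions, and single out the rational ones.

\subsection{The solution attached to an orbit}

For $\xi\in V^*\setminus\{0\}$ consider the following polynomial on~$V$:
$$
G_\xi=\frac{h}{h+1}\sum_{\beta,\mu}\frac{d_\beta}{h+1-d_\beta}\,\eta_{\beta\mu}\,p^\beta\,(dp^\mu,\xi).
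$$
Put
\begin{gather}\label{eq:Fxi}
F^o_\xi(t,s)=\left(t^1-p^1(x)\right)s+G_\xi(x),\qquad\text{where $\xi(x)=s$ and $p^\alpha(x)=t^\alpha$ for $\alpha\ge2$}.
\end{gather}
The product $P_\xi(t,s)=\prod_{\xi'\in W\xi}(s-\xi'(x))$ is an irreducible polynomial in $t=p(x)$ and $s$. Fix a vector $v\in V$ with $p(v)=(1,0,\ldots,0)$. At this point $U$ is the identity matrix, so $v$ lies on no mirror.

\begin{theorem}\label{theorem:homogeneous}~\\
1. Formula~\eqref{eq:Fxi} defines an algebraic function, which is a non-degenerate homogeneous solution. Up to affine-linear terms, every local analytic non-degenerate homogeneous solution is a branch of $F^o_\xi$ for exactly one orbit $W\xi$.\\
2. The degree of $F^o_\xi$ over the field $\CC(t,s)$ is
$$
\nu(\xi)=\deg_{t^1}P_\xi=\frac1h\,\#\{\xi'\in W\xi\mid \xi'(v)\ne0\}.
$$
\end{theorem}
\begin{proof}
1. View $\xi$ locally as a function of $t$. A solution of~\eqref{eq:linear} that is independent of $t^1$ is affine-linear in $t'$, and $q_\alpha>\frac1h$ for all $\alpha$. Hence $\p_1\xi\ne0$. By Lemmas~\ref{lemma:primitive} and~\ref{lemma:linear forms}, $G_\xi$ satisfies~\eqref{eq:linear} and $\p_1G_\xi=\xi$. Formula~\eqref{eq:Fxi} is the inverse Legendre transform of $G_\xi$, so it gives a solution. Under the Legendre transform, equation~\eqref{eq:homogeneity} becomes $EG=(1+\frac1h)G$, which holds for $G_\xi$.

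Conversely, there is a unique way to add affine-linear terms to a homogeneous solution so that~\eqref{eq:homogeneity} holds exactly. Then $\p_1F^o=s$, and $\sigma=\p_1G$ has weight $\frac1h$. By Lemma~\ref{lemma:linear forms}, $\sigma$ is a linear form $\xi$, defined up to the action of $W$. Thus $F^o$ and a branch of $F^o_\xi$ have the same $s$-derivative, and they differ by an affine-linear function.

2. An algebraic extension of $\CC(t,s)$ is stable under derivations, so $\CC(t,s,F^o_\xi)$ contains $\p_sF^o_\xi=t^1-p^1(x)$. On the other hand, $G_\xi$ is invariant under the stabilizer of $\xi$, so it lies in $\CC(p^1,\ldots,p^N,\xi)$. Therefore $F^o_\xi$ and $p^1(x)$ generate the same extension of $\CC(t,s)$, and its degree is $\deg_{t^1}P_\xi$.

Fix $t'$ and let $t^1=r^h\to\infty$. The map $p$ is invertible near $v$. By homogeneity, $t$ has a preimage
\begin{gather}\label{eq:asymptotics}
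x=rv+r^{-1}t^{*}v'+O(r^{-2}),
\end{gather}
where $t^*$ is the coordinate of degree $2$ and $v'$ is a constant vector. Suppose that $e$ forms in $W\xi$ vanish at $v$. Then for $s\ne0$ we get $P_\xi(t,s)\sim\const\cdot s^e\,r^{|W\xi|-e}$ with a non-zero constant. This proves the second equality.
\end{proof}

\subsection{Solutions of the smallest degree}

Multiplying $\xi$ by a constant replaces $F^o_\xi$ by an equivalent solution. We denote by $\omega_i$ the fundamental weights, in the standard numbering.

\begin{theorem}\label{theorem:degree}~\\
1. The function $F^o_\xi$ is rational if and only if $\xi$ appears, up to a constant factor and the action of~$W$, in the table below. In this case $F^o_\xi\in\CC[t,s,s^{-1}]$.
$$
\begin{array}{c|c|c|c}
W&\xi&|W\xi|&\text{order of the pole at $s=0$}\\ \hline
A_N&\omega_1&N+1&0\\
B_N&\omega_1&2N&0\\
I_2(k)&\omega_1,\ \omega_2&k&0\\
D_N&\omega_1\ (\text{also $\omega_3,\omega_4$ if $N=4$})&2N&1\\
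A_3&\omega_2&6&1\\
B_3&\omega_3&8&1\\
H_3&\text{a vertex of the icosahedron}&12&1\\
I_2(k)&(\xi,\xi)=0&2k&k-1
\end{array}
$$
2. For $W=E_6,E_7,E_8,F_4,H_4$ the minimum of $\nu(\xi)$ is $2,3,8,2,4$, respectively.
\end{theorem}
\begin{proof}
By~\eqref{eq:asymptotics}, the non-zero polynomial $P_\xi(t,0)$ is $O(r^{2h\nu(\xi)-|W\xi|})$ for every $t'$. Hence $|W\xi|\le2h\nu(\xi)$. If equality holds, then $P_\xi(t,0)$ is independent of $t^1$ and, by~\eqref{eq:asymptotics} again, proportional to a power of $t^*$. So $\xi$ divides the invariant quadratic form, which means that $N=2$ and $(\xi,\xi)=0$. In this case the two linear factors of $p^2$ are coordinates on $V$, and they are rational in $\xi$ and $p^2$, so $\nu(\xi)=1$. In all other cases
\begin{gather}\label{eq:bounds}
\frac{|W\xi|}{2h}<\nu(\xi)\le\frac{|W\xi|}{h}.
\end{gather}

1. By~\eqref{eq:bounds}, it remains to list the orbits with $|W\xi|<2h$. Stabilizers are parabolic subgroups~\cite[Section~1.12]{Hum90}, and every non-zero orbit has at least $h$ elements. So the stabilizer of such a $\xi$ is a maximal parabolic subgroup. The indices of the maximal parabolic subgroups are $\binom{N+1}{j}$ for $A_N$; $2^j\binom Nj$ for $B_N$; $2^j\binom Nj$, $j\le N-2$, and $2^{N-1}$ for $D_N$; $k$ for $I_2(k)$; and $12$, $20$, $30$ for $H_3$. The corresponding values of $2h$ are $2N+2$, $4N$, $4N-4$, $2k$ and $20$. For $E_6,E_7,E_8,F_4,H_4$ the smallest indices are $27,56,240,24,120$, while $2h=24,36,60,24,60$. This gives the first three columns.

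If $\nu(\xi)=1$, the proof of Theorem~\ref{theorem:homogeneous} shows that the coefficient of $t^1$ in $P_\xi$ is $\const\cdot s^e$, where $e=|W\xi|-h$. So $\p_sF^o_\xi=\const\cdot s^{-e}P_\xi$, and $F^o_\xi$ is the sum of an element of $\CC[t,s,s^{-1}]$ with the stated pole and a function of $t'$. Solving~\eqref{eq:open2} for $\p_\alpha\p_\beta F^o_\xi$ and expanding at $s=\infty$, we see that this function is a polynomial.

2. For $E_6$ and $F_4$ apply~\eqref{eq:bounds}, using the orbits with $27$ and $24$ elements. No root vanishes at $v$, so the roots of $E_8$ and $H_4$ give $\nu=8$ and $\nu=4$. An orbit of these groups that is not proportional to the root system has at least $2160$ and $600$ elements, respectively, and gives a larger value by~\eqref{eq:bounds}.

For $E_7$, an orbit with more than $56$ elements has at least $126$, so it gives $\nu\ge4$. Let $\xi$ be a fundamental weight with $|W\xi|=56$, and let $\zeta$ be a primitive $18$-th root of unity. Since $p(\zeta v)=p(v)$, we have $gv=\zeta v$ for some $g\in W$. The polynomials $p^2,\ldots,p^7$ vanish on the $\zeta$-eigenspace of $g$, so this eigenspace is the line $\CC v$. It is defined over $\QQ(\zeta)$, and its six Galois conjugates span a hyperplane. A weight vanishing at $v$ vanishes on this hyperplane, and at most two elements of $W\xi$ can do so. Hence $54\le18\nu(\xi)\le56$.
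\end{proof}

\begin{remark}
The first four lines of the table give the non-degenerate solutions of~\cite{BB21}, and the line $H_3$ gives the solution of~\cite{She24}. For the last line compare the Laurent superpotentials of~\cite{AL26}. A one-variable superpotential for $E_6$ with a single square root goes back to~\cite{LW98,EY97}.
\end{remark}


\section{Non-degenerate rational solutions}

We now drop the homogeneity condition. After stating the classification, we study Puiseux series satisfying~\eqref{eq:linear}, use them to find the part of top weight of a rational solution, and finally control the terms of lower weight.

\subsection{The list of solutions}

Two more kinds of solutions will appear.

\begin{example}
For $a\in\CC^N\setminus\{0\}$ the polynomial $\sigma_a=a_1t^1+\sum_{\gamma\ge2}a_\gamma F^\gamma$ satisfies~\eqref{eq:linear}. Applying Lemma~\ref{lemma:primitive} to each summand, we get a polynomial solution $G_a$ of~\eqref{eq:linear} with $\p_1G_a=\sigma_a$. By Lemma~\ref{lemma:Legendre},
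\begin{gather}\label{eq:elementary}
F^o=G_a-\frac{(s-\sigma_a)^2}{2\left(a_1+\sum_{\gamma\ge2}a_\gamma t^\gamma\right)}
\end{gather}
is a solution. We call it, and all solutions equivalent to it, {\it elementary}. For $a=(1,0,\ldots,0)$ it is the polynomial $F^1-\frac12(s-t^1)^2$.
\end{example}

\begin{example}
Let $W=A_2$. Writing the indices of the coordinates as subscripts, we normalize the potential as $F=\frac12t_1^2t_2-\frac1{24}t_2^4$. Under condition~\eqref{eq:unit} the only equation to check is
\begin{gather}\label{eq:A2 equation}
\p_2^2F^o\;\p_s^2F^o-(\p_2\p_sF^o)^2=t_2.
\end{gather}
For $F^o=t_1s+\frac{b_1}{7}s^7+\frac{b_2}{3}(t_2+c)s^3+b_3\frac{(t_2-c)^2}{s}$ the left-hand side equals
\begin{gather}\label{eq:A2 computation}
(12b_1b_3-b_2^2)s^4+8b_2b_3t_2.
\end{gather}
So for every $c\in\CC$ we have the solution
\begin{gather}\label{eq:exceptional}
F^o=t_1s+\frac{s^7}{84}+\frac{(t_2+c)s^3}{6}+\frac{(t_2-c)^2}{4s}.
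\end{gather}
Up to rescaling of $s$, it is the restriction of the function $F^o_{D_4}$ of~\cite{BB21} to an affine plane in the space of the $t$-variables.
\end{example}

\begin{theorem}\label{theorem:rational}
Let $W$ be a finite irreducible Coxeter group of rank $N\ge2$, and let $F^o$ be a non-degenerate solution such that $\p_sF^o$ is a rational function. Then $F^o$ is rational, and one of the following holds.\\
1. $F^o$ is elementary.\\
2. $F^o$ is equivalent to $F^o_\xi$, with $\xi$ from the table in Theorem~\ref{theorem:degree}.\\
3. $W=A_2$ and $F^o$ is equivalent to~\eqref{eq:exceptional} for some $c\in\CC$.
\end{theorem}

The proof occupies the rest of this section.

\subsection{Puiseux expansions}

Let $K$ be an algebraic closure of $\CC(t')$. The derivations $\p_\alpha$ extend uniquely to $K$, and they act termwise on Puiseux series in $t^1-b$, $b\in K$, or in $1/t^1$, with coefficients in $K$. The first lemma rests on the classical eikonal and transport equations for the singularities of a linear system.

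\begin{lemma}\label{lemma:singularity}
Let $u=t^1-b$, $b\in K$. Suppose that a Puiseux series in $u$ over $K$ satisfies~\eqref{eq:linear}, and let $au^\kappa$, $a\ne0$, be the lowest of its terms with exponent outside $\ZZ_{\ge0}$. Then $a$ has weight~$-\frac\delta2$.
\end{lemma}
\begin{proof}
The operator $\p_\alpha\p_\beta-c^\gamma_{\alpha\beta}\p_1\p_\gamma$ sends $au^r$ to
$$
r(r-1)\,aX_{\alpha\beta}\,u^{r-2}+r\,Y_{\alpha\beta}(a)\,u^{r-1}+\p_\alpha\p_\beta a\;u^r,
$$
where
$$
X_{\alpha\beta}=\p_\alpha u\,\p_\beta u-c^\gamma_{\alpha\beta}\p_\gamma u,\qquad Y_{\alpha\beta}(a)=\p_\alpha a\,\p_\beta u+\p_\beta a\,\p_\alpha u+a\,\p_\alpha\p_\beta u-c^\gamma_{\alpha\beta}\p_\gamma a.
$$
In particular, it preserves power series in $u$. So the coefficient of $u^{\kappa-2}$ in~\eqref{eq:linear} gives $X_{\alpha\beta}=0$, and then the coefficient of $u^{\kappa-1}$ gives $Y_{\alpha\beta}(a)=0$.

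The first equation shows that $\p_\alpha u$ is an eigenvalue of $C_\alpha$. The $j$-th coefficient of the characteristic polynomial of $C_\alpha$ has weight $j(1-q_\alpha)$, so $\p_\alpha u$ has weight $1-q_\alpha$. Put $\pi^\beta=\eta^{\beta\gamma}\p_\gamma u$ and $\Theta=\pi^\beta\p_\beta u$. Then $\Theta$ has weight $\delta$. The first equation and the invariance of $\eta$ also give $\pi^\beta c^\gamma_{\alpha\beta}=\pi^\gamma\p_\alpha u$. Hence $\pi\circ\pi=\Theta\pi$, and $\Theta\ne0$ by semisimplicity. Finally,
$$
0=\pi^\beta Y_{\alpha\beta}(a)=\Theta\,\p_\alpha a+\tfrac12a\,\p_\alpha\Theta,
$$
so $a^2\Theta$ is a constant.
\end{proof}

Let $\mcR$ be the ring of Puiseux series in $1/t^1$ with coefficients in $\CC[t']$ in which the weights of the monomials are bounded above. Every element of $\mcR$ is the sum of its components of fixed weight. We call the non-zero component of largest weight the {\it top part} and denote it by a bar. The top part of a product is the product of the top parts. If an element of $\mcR$ satisfies~\eqref{eq:linear}, then so does each of its components.

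\begin{lemma}\label{lemma:infinity}
Suppose that a Puiseux series $\sigma=\sum_{r\le r_0}a_r(t^1)^r$, $a_r\in K$, satisfies~\eqref{eq:linear}. Then $\sigma\in\mcR$. If $a_{r+1}=a_{r+2}=0$ or $r=-1$, then $a_r$ is affine-linear in $t'$.
\end{lemma}
\begin{proof}
For $\alpha,\beta\ge2$ system~\eqref{eq:linear} gives
$$
\p_\alpha\p_\beta a_r=(r+1)\sum_{\gamma\ge2}c^\gamma_{\alpha\beta}\,\p_\gamma a_{r+1}+(r+1)(r+2)\,c^1_{\alpha\beta}\,a_{r+2}.
$$
The last claim follows. By descending induction on $r$, each $a_r$ is a polynomial whose monomials have weight at most $r_0+1-r$.
\end{proof}

\subsection{The part of top weight}

\begin{definition}
A function $\lambda\in t^1+\CC(t',s)$ is admissible if $\p_s\lambda\ne0$ and the algebraic function $\sigma(t)$ defined by $\lambda(t,\sigma)=0$ satisfies~\eqref{eq:linear}.
\end{definition}

The function $\p_sF^o$ in Theorem~\ref{theorem:rational} is admissible by Lemma~\ref{lemma:Legendre}. So it suffices to classify admissible functions up to the transformations~\eqref{eq:equivalence}, which preserve admissibility.

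Write $\lambda=P/Q$, where $P=Qt^1+R$ and $Q,R\in\CC[t',s]$ are coprime. The polynomial $P$ is irreducible. Hence its roots with respect to $s$ are distinct, and a differential equation over $\CC(t)$ that holds for one root holds for every root, in any of our fields of Puiseux series. Let $M=\deg_sP$. By Lemma~\ref{lemma:infinity}, the expansions $\sigma_1,\ldots,\sigma_M$ of the roots at $t^1=\infty$ lie in $\mcR$.

These roots are grouped according to the poles of $\lambda-t^1\in K(s)$. A pole $s_0\in K$ of order $e$ gives $e$ roots, and a pole of order $n$ at $s=\infty$ gives $n$ roots, of the respective forms
\begin{gather}\label{eq:cycles}
s_0+a\,(t^1)^{-1/e}+\ldots\qquad\text{and}\qquad a\,(t^1)^{1/n}+\ldots,\qquad a\ne0.
\end{gather}
Each group is one orbit of the automorphism $T\colon(t^1)^r\mapsto\exp(2\pi ir)(t^1)^r$, and we call it a {\it cycle}. By Lemma~\ref{lemma:infinity}, the coefficients $s_0$ and $a$ in~\eqref{eq:cycles} are affine-linear in $t'$.

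\begin{lemma}\label{lemma:monic}
An admissible function has a pole at $s=\infty$, and $P$ can be chosen monic in $s$.
\end{lemma}
\begin{proof}
Suppose that $u=\lambda(t,\infty)$ is finite. Then $\lambda=u+R_1/Q_1$ with $Q_1,R_1\in\CC(t')[s]$, where $Q_1$ is monic of degree $M$ and $R_1=As^{M-m}+\ldots$, $A\ne0$, $m\ge1$. We have $\prod_j(s-\sigma_j)=Q_1+R_1/u$. The coefficient of $(t^1)^{-1}$ in this identity shows that $A\in\CC[t']$. But $P$ has a root $(-A)^{1/m}u^{-1/m}+\ldots$ at $u=0$, so $A$ has weight $-\frac{m\delta}{2}<0$ by Lemma~\ref{lemma:singularity}. This is impossible for a polynomial.

Thus the leading coefficient of $P$ lies in $\CC[t']$. It divides $P$, because $\prod_j(s-\sigma_j)\in\mcR[s]$, and so it is a constant.
\end{proof}

From now on $P$ is monic. Once a weight $w$ is assigned to $s$, top parts of elements of $\mcR[s]$ are defined as well.

\begin{lemma}\label{lemma:top}
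After a shift of $s$ by an affine-linear function of $t'$, the top parts $\osigma_1,\ldots,\osigma_M$ have the same weight $w>0$. If $s$ is given this weight, then $\oP=\prod_j(s-\osigma_j)$ is irreducible and $\lambda_0=\oP/\overline{Q}$ is admissible. The poles of $\lambda$ and of $\lambda_0$ are in a bijection that preserves their orders and sends $\infty$ to $\infty$.
\end{lemma}
\begin{proof}
Let $w_j$ be the largest weight of a component of $\sigma_j$ that depends on $t^1$, and let $\ell_j$ be the sum of the components of larger weight. Then $\ell_j$ satisfies~\eqref{eq:linear} and is independent of $t^1$, so it is affine-linear. The pair $(w_j,\ell_j)$ is constant on each cycle. We claim that it does not depend on $j$ at all.

Fix $i$, shift $s$ so that $\ell_i=0$, and give $s$ the weight $w=w_i$. The polynomial $\oP\in\CC[t,s]$ is the product of the top parts of the factors $s-\sigma_j$. So its non-zero roots are those $\osigma_j$ that have weight $w$. Let $P_0$ be the irreducible factor of $\oP$ that vanishes at $\osigma_i$. Since $\osigma_i$ depends on $t^1$ and $\deg_{t^1}\oP\le1$, we have $P_0=Q_0t^1+R_0$ with $Q_0\ne0$. The function $P_0/Q_0$ is admissible, because $\osigma_i$ satisfies~\eqref{eq:linear}. By Lemma~\ref{lemma:monic}, some root of $P_0$ contains a positive power of $t^1$. This root is one of the $\osigma_j$ of weight $w$. The corresponding $\sigma_j$ belongs to the cycle at infinity, and $(w_j,\ell_j)=(w_i,\ell_i)$. This proves the claim.

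So $\oP=\prod_j(s-\osigma_j)$, and every $\osigma_j$ depends on $t^1$. The quotient $\oP/P_0$ is independent of $t^1$, hence it is a constant. The polynomial $\oP$ contains $s^M$ and a monomial of smaller degree in $s$ divisible by $t^1$, so $w>0$. Finally, $\sigma_j\mapsto\osigma_j$ is a bijection between the roots of $P$ and those of~$\oP$. It commutes with $T$, and we have seen that it matches the cycles at infinity.
\end{proof}

We keep the normalization of Lemma~\ref{lemma:top}. By a {\it critical point} of $\lambda_0$ we mean a zero $s_*\in K$ of~$\p_s\lambda_0$.

\begin{lemma}\label{lemma:Laurent}
Suppose that $M\ge2$.\\
1. The function $\lambda_0$ has critical points. They all have the same multiplicity $m-1$, and
\begin{gather}\label{eq:weight}
w=\frac1m-\frac\delta2=\frac1m+\frac1h-\frac12.
\end{gather}
2. After adding constants to $s$ and to $\lambda$, we have
\begin{gather}\label{eq:normal form}
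\lambda=t^1+\sum_{j=-e}^n\mu_j(t')s^j,\qquad\mu_j\in\CC[t'],\quad\mu_n\in\CC^*,\quad\mu_0(0)=0,\quad\text{$\mu_{n-1}=0$ if $e=0$},
\end{gather}
where $n=1/w$ and $e\ge0$ is the order of the pole at $s=0$.\\
3. If $e>0$, then $\mu_{-e}=-a^e$ for an affine-linear function $a(t')$. The weight of its top part is
\begin{gather}\label{eq:weight of a}
\frac1n+\frac1e\in\{q_2,\ldots,q_N\},
\end{gather}
and $a^j$ divides $\mu_{-j}$ for $1\le j\le e$.
\end{lemma}
\begin{proof}
1. Since $\lambda_0$ has degree $M$ and a pole at infinity, it has at least $M-1$ critical points, counted with multiplicity. Let $s_*$ be one of multiplicity $m-1$. Then $u=\lambda_0(t,s_*)$ has weight $1$, and $\oP$ has a root
\begin{gather}\label{eq:root at critical point}
s_*+a_*u^{1/m}+\ldots,\qquad a_*\ne0,
\end{gather}
where $a_*$ has weight $w-\frac1m$. Lemma~\ref{lemma:singularity} gives~\eqref{eq:weight}, which determines $m$.

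2. By~\eqref{eq:weight}, $w\le\frac1h<q_\alpha$ for all $\alpha$. So an affine-linear function with terms of weight at most $w$ is a constant. This applies to the coefficient $s_0$ of a finite cycle in~\eqref{eq:cycles}, and to the coefficient $a$ of the cycle at infinity, both for $\lambda$ and for $\lambda_0$. The roots of $\oP$ have weight exactly $w>0$. Therefore $w=\frac1n$, and the only possible finite pole of $\lambda_0$ is $0$. By Lemma~\ref{lemma:top}, $\lambda$ has at most one finite pole too, and we move it to $0$. Then $Q=-a^ns^e$, where $a$ is the constant leading coefficient of the cycle at infinity. So $\lambda$ is a Laurent polynomial with $\mu_j\in\CC[t']$ and $\mu_n\in\CC^*$. If $e=0$, then $\mu_{n-1}$ has terms of weight at most $w$. It is thus a constant, and a shift of $s$ removes it. Lastly we subtract $\mu_0(0)$ from $\lambda$. None of these changes affects $\lambda_0$.

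3. Now let $a$ be the leading coefficient of the cycle at $0$. Then $\mu_{-e}=-a^e$. Since $\lambda_0$ also has a pole of order $e$, the top part of $\mu_{-e}s^{-e}$ has weight $1$, which gives~\eqref{eq:weight of a}. The product of all the roots $\sigma_j$ is proportional to $a^e$, and $\CC[t']/(a)$ is a domain. So $a$ divides all coefficients of some root. This root is not in the cycle at infinity, whose leading coefficient is a constant. Applying $T$, we see that $a$ divides all $e$ roots in the cycle at $0$. Now $\mu_{-j}$ is proportional to the elementary symmetric function of degree $n+j$ of the roots, and each of its terms contains at least $j$ roots from this cycle.
\end{proof}

\begin{lemma}\label{lemma:two cases}
Suppose that $M\ge2$. Then either $m=2$ and $\lambda_0=\p_sF^o_\xi$ with $\nu(\xi)=1$, or $m=3$, $W=A_2$ and, after rescaling $s$, the function $\lambda_0$ is the $s$-derivative of~\eqref{eq:exceptional} with $c=0$.
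\end{lemma}
\begin{proof}
If $m=2$, then $w=\frac1h$. By Lemma~\ref{lemma:linear forms}, $\oP=P_\xi$ for some $\xi$, and $\nu(\xi)=\deg_{t^1}\oP=1$.

Let $m\ge3$. Since $h\ge3$ and $w=\frac1n>0$, equation~\eqref{eq:weight} leaves five triples:
$$
(h,m,n)=(3,3,6),\quad(3,4,12),\quad(3,5,30),\quad(4,3,12),\quad(5,3,30).
$$
If $e=0$, then $m-1$ divides $\deg_s\p_s\lambda_0=n-1$, which fails for each triple. So $e>0$, and by~\eqref{eq:weight of a} we have $\frac1e=\frac dh-\frac1n$ with an integer $2\le d<h$. For the five triples the right-hand side takes the values
$$
\tfrac12;\qquad\tfrac7{12};\qquad\tfrac{19}{30};\qquad\tfrac5{12},\ \tfrac23;\qquad\tfrac{11}{30},\ \tfrac{17}{30},\ \tfrac{23}{30}.
$$
Hence $W=A_2$, $m=3$, $n=6$, $e=2$, and $\lambda_0=t_1+b_1s^6+b_2t_2s^2-b_3t_2^2s^{-2}$. By Lemmas~\ref{lemma:primitive} and~\ref{lemma:Legendre}, $\lambda_0$ is the $s$-derivative of a solution
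$$
t_1s+\frac{b_1}{7}s^7+\frac{b_2}{3}t_2s^3+b_3\frac{t_2^2}{s}+f(t_2).
$$
The left-hand side of~\eqref{eq:A2 equation} is then the sum of~\eqref{eq:A2 computation} and of the term $f''\p_s\lambda_0$, which is odd in~$s$. So $12b_1b_3=b_2^2$ and $8b_2b_3=1$. Rescaling $s$, we get $b_3=\frac14$, $b_2=\frac12$ and $b_1=\frac1{12}$.
\end{proof}

\subsection{Terms of lower weight}

\begin{lemma}\label{lemma:rigidity}
Let $\lambda\ne\lambda^*$ be admissible functions of the form~\eqref{eq:normal form} with the same top part $\lambda_0$, and let $\lambda_1$ be the top part of $\lambda-\lambda^*$. Then there is an integer $0\le k\le m-2$ such that $\lambda_1$ has weight $\frac km$ and vanishes to order exactly $k$ at some critical point of $\lambda_0$.
\end{lemma}
\begin{proof}
The two functions have the same denominator $Q$. Let $\tau$ be a root of $\oP$, and let $\sigma,\sigma^*\in\mcR$ be the roots of the numerators $P,P^*$ with top part $\tau$. We have
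$$
0=(P-P^*)(\sigma)+(\sigma-\sigma^*)\,\Delta,
$$
where $\Delta\in\mcR$ is the divided difference of $P^*$ at $\sigma$ and $\sigma^*$. The top part of $\Delta$ is $(Q\,\p_s\lambda_0)(\tau)$, and that of the first summand is $(Q\lambda_1)(\tau)$. Indeed, both expressions are non-zero, because $\tau$ is transcendental over $\CC(t')$. Put $\phi=\lambda_1/\p_s\lambda_0\in\CC(t',s)$. Then $-\phi(\tau)$ is the top part of $\sigma-\sigma^*$, so $\phi(\tau)$ satisfies~\eqref{eq:linear}.

By~\eqref{eq:normal form}, $\phi$ is finite at $s=\infty$. It vanishes at $s=\infty$ if $e=0$, and at $s=0$ if $e>0$. Since $\phi\ne0$, it has a pole, which must be a critical point $s_*$ of $\lambda_0$. So $\lambda_1$ vanishes at $s_*$ to some order $k\le m-2$. Substitute the root~\eqref{eq:root at critical point} into $\phi$. We get a series that satisfies~\eqref{eq:linear} and starts with $u^\kappa$, where $\kappa=\frac{k+1}{m}-1<0$. If $\rho$ is the weight of $\lambda_1$, the leading coefficient of this series has weight
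$$
(\rho-1+w)-\kappa=\rho-\frac km-\frac\delta2,
$$
by~\eqref{eq:weight}. Lemma~\ref{lemma:singularity} gives $\rho=\frac km$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:rational}]
Let $\lambda=\p_sF^o$.

\medskip

\noindent{\it Case $M=1$}. By Lemma~\ref{lemma:monic}, $P=s-\sigma$, where $\sigma$ is a polynomial of degree $1$ in $t^1$. By Lemma~\ref{lemma:infinity}, $\p_1\sigma$ is affine-linear, so $\p_1\sigma=\p_1\sigma_a$ for some $a\ne0$. Then $\sigma-\sigma_a$ is a solution of~\eqref{eq:linear} independent of $t^1$, hence affine-linear. Thus $F^o$ is equivalent to~\eqref{eq:elementary}.

\medskip

If $M\ge2$, we bring $\lambda$ to the form~\eqref{eq:normal form} and consider the two cases of Lemma~\ref{lemma:two cases}.

\medskip

\noindent{\it Case $m=2$}. Suppose that $\lambda\ne\lambda_0$. By Lemma~\ref{lemma:rigidity}, applied with $\lambda^*=\lambda_0$, the top part $\lambda_1$ of $\lambda-\lambda_0$ has weight $0$. Let us show that $\lambda_1$ contains no negative power of $s$. We may assume that $e>0$. Let $a$ be as in Lemma~\ref{lemma:Laurent}, with top part of weight $q_\alpha<1$. If $a$ had a second component, then $\mu_{-e}s^{-e}=-a^es^{-e}$ would have a component with weight in the interval $[1-q_\alpha,1)$. This is impossible, since $\lambda_1$ has weight $0$. So $a$ has weight $\frac1n+\frac1e$. As $a^j$ divides $\mu_{-j}$, every monomial of $\mu_{-j}s^{-j}$ has weight at least $\frac je>0$, as required.

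Therefore $\lambda_1$ is a polynomial of weight $0$, that is, a non-zero constant. This contradicts the condition $\mu_0(0)=0$. Hence $\lambda=\lambda_0=\p_sF^o_\xi$.

\medskip

\noindent{\it Case $m=3$}. Here $t_2$ and $s$ have weights $\frac23$ and $\frac16$. By Lemma~\ref{lemma:Laurent}, $\mu_{-2}=-\frac14(t_2-c)^2$ for some $c\in\CC$, and $t_2-c$ divides $\mu_{-1}$. Let $\lambda^*$ be the $s$-derivative of~\eqref{eq:exceptional} with this value of $c$, and suppose that $\lambda\ne\lambda^*$. By Lemma~\ref{lemma:rigidity}, $\lambda_1$ has weight $0$ or $\frac13$. The difference $\lambda-\lambda^*$ has no term with $s^{-2}$. A non-zero $\mu_{-1}$ would contribute to it a term of weight at least $\frac12$, so $\mu_{-1}=0$. Thus $\lambda_1$ is either a constant or a multiple of $s^2$. The first possibility contradicts $\mu_0(0)=0$. In the second, $k=1$, so $\lambda_1$ has to vanish at a critical point. But $s=0$ is a pole of $\lambda_0$. Hence $\lambda=\lambda^*$.

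\medskip

In all three cases $F^o$ is equivalent to a rational solution, so it is rational.
\end{proof}


\section{Degenerate rational solutions}

It remains to treat the solutions that are linear in $s$. We describe them in this section and then draw the consequences for the exceptional groups and for polynomial solutions.

For $W=B_N$ let $x_1,\ldots,x_N$ be the standard coordinates on $V$. By Theorem~\ref{theorem:degree} and its proof, $F^o_{x_1}$ is a polynomial and
$$
\p_sF^o_{x_1}=\Lambda(s^2),\qquad\text{where}\quad\Lambda(y)=\const\cdot\prod_{i=1}^N(y-x_i^2).
$$
Expanding at $s=\infty$, define
$$
f_r=\Coef_{s^{-1}}\left(\Lambda(s^2)-\Lambda(0)\right)^{\frac{2r-1}{2N}}\in\CC[t'],\qquad r\ge0.
$$

\begin{theorem}\label{theorem:degenerate}
For $N\ge2$, degenerate rational solutions exist only if $W=I_2(2l)$ (including $B_2$) or $W=B_N$. Up to affine-linear terms, they are exactly the following functions $F^o=su+f$.\\
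1. For $W=I_2(2l)$, $u$ is one of the two polynomials $t^1\pm\const\cdot(t^2)^l$ with $(\p_2u)^2=c^1_{22}$, and $f$ is any rational function of $t^2$.\\
2. For $W=B_N$, $N\ge3$, $u=\Lambda(0)$ and $f$ is any finite linear combination of the polynomials $f_r$.
\end{theorem}
\begin{proof}
Up to a multiple of $t^1$, a degenerate solution has the form $su(t)+f(t')$ with $\p_1u=1$. Equation~\eqref{eq:open2} becomes
\begin{gather}\label{eq:character}
\p_\alpha u\,\p_\beta u=c^\gamma_{\alpha\beta}\p_\gamma u.
\end{gather}
So $\p_\alpha u$ is a rational eigenvalue of $C_\alpha$, hence a polynomial of weight $1-q_\alpha$. After subtracting a constant, $u$ is an irreducible polynomial of weight $1$. Contracting~\eqref{eq:character} with $E$, we see that $u$ is an eigenvalue of $U$, and so it divides $\det U$. The irreducible factors of $\det U$ in $\CC[t]$ correspond to the orbits of mirrors, and a factor of weight $1$ corresponds to an orbit of $\frac h2$ mirrors. There are $\frac{Nh}{2}$ mirrors in all. They form a single orbit, except for $F_4$, $B_N$ and $I_2(2l)$, where the sizes of the orbits are $(12,12)$, $(N,N^2-N)$ and $(l,l)$. This leaves one candidate for $u$ if $W=B_N$, $N\ge3$, two if $W=I_2(2l)$, and none otherwise.

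For $I_2(2l)$, system~\eqref{eq:character} reduces to the equation in the theorem. For $B_N$, equation~\eqref{eq:open2} for $F^o_{x_1}$ shows that $X\mapsto X\Lambda$ is an isomorphism from the tangent algebra to $\CC[y]/(y\Lambda'(y))$. In particular, $u=\Lambda(0)$ satisfies~\eqref{eq:character}.

By~\eqref{eq:character}, $I=\ker du$ is an ideal of the tangent algebra. Call a symmetric form $H$ {\it invariant} if $H(X\circ Y,Z)=H(X,Y\circ Z)$ for all $X,Y,Z\in I$. The same identity then holds for arbitrary $Y$, since $I$ and the unit span the algebra. Let $\Hess$ denote the Hessian in the coordinates $t^\alpha$. Equation~\eqref{eq:open1} is automatic when one of its three arguments is $\p_1$, so it says precisely that $\Hess u$ and $\Hess f$ are invariant. For $\Hess u$ this follows by differentiating~\eqref{eq:character}. If $N=2$, then $\dim I=1$ and there is no condition on $f$. This proves part~1.

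\medskip

Let $W=B_N$, $N\ge3$. The condition on $f$ is linear and compatible with weights. So the quotient of the top parts of the numerator and denominator of $f$ satisfies it too. It is enough to prove the following: the rational solutions $f$ of weight $\frac rN$, $r\in\ZZ$, are the multiples of $f_r$ if $r\ge0$, and vanish if $r<0$. The general case then follows by subtracting top parts repeatedly.

Identify the space of the variables $t'$ with the hypersurface $u=0$, on which we may take $x_N=0$. Near its generic point $x_1,\ldots,x_{N-1},u$ are coordinates, and $f=g(x_1,\ldots,x_{N-1})+au$ for some functions $g$ and $a$. Along the hypersurface the following equality of forms holds on $I$:
$$
\Hess f=\sum_{i,j}\frac{\p^2g}{\p x_i\p x_j}dx_i\,dx_j+\sum_i\frac{\p g}{\p x_i}\Hess x_i+a\Hess u.
$$
The forms $\Hess x_i$ are invariant by Lemma~\ref{lemma:linear forms}. So $\Hess f$ is invariant if and only if the first summand is, that is, if and only if multiplication by the generator $y$ is self-adjoint for it. On the hypersurface we have
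$$
(y-x_i^2)\frac{\p\Lambda}{\p x_i}=-2x_i\Lambda,\qquad 2N\Lambda\equiv\sum_jx_j\frac{\p\Lambda}{\p x_j}\pmod{y\Lambda'},
$$
and therefore $y\circ\frac{\p}{\p x_i}=x_i^2\frac{\p}{\p x_i}-\frac{x_i}{N}\sum_jx_j\frac{\p}{\p x_j}$. The function $g$ is rational and homogeneous of degree $r$ in the variables $y_i=x_i^2$. In these variables self-adjointness becomes the Euler--Poisson--Darboux system
\begin{gather}\label{eq:EPD}
(y_i-y_j)\frac{\p^2g}{\p y_i\p y_j}=\varepsilon\left(\frac{\p g}{\p y_j}-\frac{\p g}{\p y_i}\right),\qquad 1\le i<j\le N-1,\qquad\varepsilon=\frac{2r-1}{2N}\notin\ZZ.
\end{gather}

Suppose that $g$ has a pole of order $k>0$ along an irreducible homogeneous polynomial $\varphi$. Unless $\varphi$ is proportional to some $y_i-y_j$, the most singular terms of~\eqref{eq:EPD} show that $\varphi$ divides $\frac{\p\varphi}{\p y_i}\frac{\p\varphi}{\p y_j}$ for all $i\ne j$, so $\varphi$ involves only one variable. We may thus assume that $\varphi=y_1$ or $\varphi=y_1-y_2$. Write $g=A(y_2,\ldots,y_{N-1})\varphi^{-k}+\ldots$. If some $y_j$ does not occur in $\varphi$, then~\eqref{eq:EPD} with indices $1,j$ gives $(y_j-y_1)\frac{\p A}{\p y_j}=\varepsilon A$ on $\varphi=0$. This has no non-zero rational solution, because $\varepsilon\notin\ZZ$. The remaining case is $N=3$, with $\varphi=y_1-y_2$ the only pole. Here~\eqref{eq:EPD} gives $-k=2\varepsilon+1=\frac{2r+2}{3}$. Since $g\varphi^k$ is a polynomial, $r+k\ge0$. This forces $r\ge2$ and $k<0$, a contradiction.

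So $g=\sum g_{\mathbf n}\,\mathbf y^{\mathbf n}$ is a polynomial, and $r\ge0$ if $g\ne0$. System~\eqref{eq:EPD} reads
$$
(n_i-\varepsilon)(n_j+1)\,g_{\mathbf n+\mathbf e_j}=(n_j-\varepsilon)(n_i+1)\,g_{\mathbf n+\mathbf e_i},
$$
where $\mathbf e_i$ are the standard basis vectors. It determines $g$ up to a constant factor. The product $\prod_{i<N}(1-y_iz)^\varepsilon$ satisfies~\eqref{eq:EPD} for every $z$. Its coefficient of $z^r$ is non-zero and proportional to~$f_r$. This proves part~2.
\end{proof}

\begin{corollary}~\\
1. For $W=E_6,E_7,E_8,F_4,H_4$ every rational solution is elementary, and no rational solution is homogeneous.\\
2. For any $W$ of rank $N\ge2$, a polynomial solution is equivalent either to $F^1-\frac12(s-t^1)^2$, or to $F^o_\xi$ with $\xi$ from the first three lines of the table in Theorem~\ref{theorem:degree}, or to a solution from Theorem~\ref{theorem:degenerate} with polynomial $f$.
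\end{corollary}
\begin{proof}
Part~1 follows from Theorems~\ref{theorem:homogeneous},~\ref{theorem:degree},~\ref{theorem:rational} and~\ref{theorem:degenerate}. For part~2, note that equivalence preserves polynomiality and that all the other solutions in Theorem~\ref{theorem:rational} have poles.
\end{proof}


\end{document}
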